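\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lettercor}[letterthm]{Corollary}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\mean}{\mathfrak{m}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\lspan}{\operatorname{span}}
\newcommand{\actson}{\curvearrowright}
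\newcommand{\eps}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\ot}{\otimes}
\newcommand{\bet}{\beta^{(2)}}

\begin{document}

\title[Deformations of Cartan subalgebras]{Deformations of Cartan subalgebras and higher $\ell^2$-Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Popa and Vaes conjectured that $\rL^\infty(X)$ is the unique Cartan subalgebra of $M = \rL^\infty(X) \rtimes \Gamma$ whenever $\Gamma$ has a nonzero $\ell^2$-Betti number. We prove an infinitesimal form of this conjecture in every degree, for all such groups and all free ergodic probability measure preserving actions: every derivation from an algebraic crossed product to $\rL^2(M)$ is an inner perturbation of one that preserves the Cartan subalgebra. For icc groups, it follows that no absolutely continuous path of automorphisms moves $\rL^\infty(X)$ out of its unitary conjugacy class. We also show that a II$_1$ factor has only countably many group measure space Cartan subalgebras coming from property (T) groups with a nonzero $\ell^2$-Betti number. Finally, we construct a flow on a crossed product by Thompson's group $V$ that does deform the Cartan subalgebra.
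\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Gamma \actson (X,\mu)$ be a free ergodic probability measure preserving (pmp) action of a countably infinite group. Then $A = \rL^\infty(X)$ is a \emph{Cartan subalgebra} of the II$_1$ factor $M = A \rtimes \Gamma$, meaning that it is maximal abelian and that its normalizer generates $M$. The inclusion $A \subset M$ determines the orbit equivalence relation \cite{Si55}, which in turn determines the $\ell^2$-Betti numbers $\bet_n(\Gamma)$ \cite{Ga02}. The factor $M$ alone may contain several Cartan subalgebras \cite{CJ82}, and even unclassifiably many \cite{SV12}.

After the work of Ozawa and Popa on profinite actions \cite{OP10}, Popa and Vaes showed in \cite{PV14a,PV14b} that $A$ is unique up to unitary conjugacy for all actions of nonelementary hyperbolic groups. Houdayer and Vaes \cite{HV13} extended this to nonamenable nonsingular actions. Uniqueness is also known for many amalgamated free products \cite{Io15}, for weakly amenable properly proximal groups \cite{BIP21} and, since very recently, for Bernoulli actions of all nonamenable groups \cite{Zh26}. These results rely on an approximation property, on a splitting of the group, or on the special form of the action.

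The guiding conjecture, from \cite{PV14a} (see also \cite{Io18}), is that none of these should be needed: \emph{if $\bet_n(\Gamma) > 0$ for some $n$, then $A$ is the unique Cartan subalgebra of $M$.} In degree one, the hypothesis provides a $1$-cocycle and thus a deformation of $M$. In higher degrees there may be no deformation at all, because $\Gamma$ can have property (T); see e.g.\ \cite{FS26}. Even the fact that such a group is not inner amenable was only established recently, by Tucker-Drob \cite{TD26}.

We do not settle the conjecture. We prove that it holds \emph{to first order}, in every degree and with no further assumption on the group or on the action. Denote by $(u_g)_{g \in \Gamma}$ the canonical unitaries of $M$.

\begin{letterthm}\label{thmA}
Let $\Gamma$ be any countable group with $\bet_n(\Gamma) > 0$ for some $n \geq 1$. Let $\Gamma \actson (X,\mu)$ be any free ergodic pmp action, $A = \rL^\infty(X)$ and $M = A \rtimes \Gamma$. Let $A_0 \subset A$ be a $\Gamma$-invariant weakly dense unital $*$-subalgebra and put $M_0 = \lspan\{a u_g \mid a \in A_0, g \in \Gamma\}$.

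For every derivation $\delta : M_0 \to \rL^2(M)$, there exists an operator $\xi$ affiliated with $M$ such that
$$\delta(x) - [\xi,x] \in \rL^2(A) u_g \quad\text{for all}\;\; g \in \Gamma , \; x \in A_0 u_g \; .$$
If $\Gamma$ is icc, we can take $\xi \in \rL^2(M)$.
\end{letterthm}

The derivation is not assumed to be closable or continuous in any sense. When $\Gamma$ is icc and $A_0$ is spanned by its projections, the theorem identifies the Hochschild cohomology $H^1(M_0,\rL^2(M))$ with $H^1(\Gamma,\rL^2(X))$. Integrating Theorem \ref{thmA}, we obtain the following.

\begin{lettercor}\label{corB}
Let $\Gamma \actson (X,\mu)$ be as in Theorem \ref{thmA}, with $\Gamma$ icc. Let $(\theta_t)_{t \in [0,1]}$ be automorphisms of $M$ with $\theta_0 = \mathrm{id}$. Assume that $t \mapsto \theta_t(x) \in \rL^2(M)$ is absolutely continuous when $x = u_g$, $g \in \Gamma$, and when $x$ belongs to some countable set of projections generating $A$. Then there is a $\|\cdot\|_2$-continuous path of unitaries $w_t \in M$ such that $\theta_t(a) = w_t a w_t^*$ for all $a \in A$ and all $t$. In particular, every $\theta_t(A)$ is unitarily conjugate to $A$.
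\end{lettercor}

Corollary \ref{corB} says nothing about paths that are merely continuous, nor about a second Cartan subalgebra that is far from $A$. For property (T) groups, no smoothness is needed and we get uniqueness up to countably many choices. Denote by $\cT$ the class of property (T) groups whose amenable radical $\Rad(\Gamma)$ is finite. By \cite{CG86}, it contains every property (T) group with a nonzero $\ell^2$-Betti number.

\begin{letterthm}\label{thmC}
Let $M$ be a separable {\rm II}$_1$ factor. Up to unitary conjugacy, there are at most countably many Cartan subalgebras $A \subset M$ such that $M = A \rtimes \Gamma$ for some $\Gamma \in \cT$. Moreover, up to conjugacy, at most countably many free ergodic pmp actions of property {\rm (T)} groups with trivial amenable radical have a crossed product isomorphic to $M$.
\end{letterthm}

Theorem \ref{thmC} is much softer than Theorem \ref{thmA}. It combines the separability argument of \cite{Co80,Po07} with a boundary argument of Amrutam, Hartman and Oppelmayer \cite{AHO25}.

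One might hope that Theorem \ref{thmA} only requires $\Gamma$ not to be inner amenable and to have no amenable normal subgroups. Our last result shows that this is not the case. Recall that Thompson's group $V$ is finitely presented and simple \cite{CFP96}, and that it is not inner amenable \cite{HO17}.

\begin{letterthm}\label{thmD}
Thompson's group $V$ admits a free ergodic pmp action $V \actson (X,\mu)$ such that $M = \rL^\infty(X) \rtimes V$ is full and carries a one-parameter automorphism group $(\theta_t)$ with the following properties.
\begin{itemize}
\item It satisfies the absolute continuity assumption of Corollary \ref{corB}.
\item For some $t_0 > 0$, no two of the Cartan subalgebras $\theta_t(\rL^\infty(X))$, $0 \leq t < t_0$, are unitarily conjugate.
\end{itemize}
\end{letterthm}

The proof of Theorem \ref{thmA} goes as follows. Up to a part that preserves $A$, a derivation is the commutator with a formal series $h = \sum_g h_g u_g$. This series has finite energy for the conjugation action of $\Gamma$, and the group elements that carry it move points of $X$ less and less. Assuming that $h$ is not square summable, we run two independent random walks on a conjugacy class and compare $h$ along them. We find that the two resulting group elements \emph{commute} with high probability, provided that their coefficients overlap. This produces many commuting infinite abelian subgroups of $\Gamma$. In Section \ref{sec.vanishing}, we show that these force all $\ell^2$-Betti numbers to vanish.

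\section{Preliminaries}

Given a pmp action $\Gamma \actson (X,\mu)$, we write $\si_g(a) = a \circ g^{-1}$, so that $u_g a u_g^* = \si_g(a)$. Every $x \in \rL^2(M)$ has a Fourier expansion $x = \sum_g x_g u_g$ with $x_g \in \rL^2(X)$. We write $g \to \infty$ when $g$ leaves every finite set.

Assume that the action is free and ergodic. By \cite[Theorem A.1]{Po06} (see also \cite[Section 2.3]{HV13}), a Cartan subalgebra $B \subset M$ \emph{fails} to be unitarily conjugate to $A$ if and only if there are unitaries $b_n \in B$ with $\|(b_n)_g\|_2 \to 0$ for all $g \in \Gamma$. We refer to this as \emph{Popa's criterion}.

\subsection{$\ell^2$-Betti numbers}\label{sec.betti}

For a tracial von Neumann algebra $N$, we denote by $\dim_N$ L\"uck's dimension function on arbitrary $N$-modules \cite[Theorem 6.7]{Lu02}. It is additive on short exact sequences and continuous along directed unions, and $\dim_N Np = \tau(p)$ for every projection $p \in N$. By definition, $\bet_n(\Gamma) = \dim_{\rL\Gamma} H_n(\Gamma;\rL\Gamma)$. We use the following known results.
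\begin{itemize}
\item If $N_0 \subset N$ is a trace preserving inclusion, the functor $N \ot_{N_0} -$ is exact and preserves the dimension (\cite[Theorem 6.29]{Lu02}, \cite[Theorem 2.6]{Sa05}). In particular, $\dim_N H_n(\Lambda;N) = \bet_n(\Lambda)$ whenever $\rL\Lambda \subset N$.
\item All $\ell^2$-Betti numbers of a group with an infinite amenable normal subgroup vanish (\cite{CG86}, \cite[Theorem 7.2]{Lu02}).
\item All $\ell^2$-Betti numbers of an inner amenable group vanish \cite[Theorem 1.1]{TD26}. Here, \emph{inner amenable} means that there is a conjugation invariant mean that vanishes on finite sets.
\end{itemize}

\subsection{Spectral gap for the conjugation action}\label{sec.gap}

Let $\Gamma$ be an infinite group that is not inner amenable. The union $Z$ of its finite conjugacy classes is then finite. Put $\Gamma_* = \Gamma \setminus Z$. A conjugation invariant mean on $\Gamma_*$ would vanish on finite sets, so there is none. Hence the conjugation representation on $\ell^2(\Gamma_*)$ has no almost invariant vectors. We can thus fix a finite symmetric set $S \subset \Gamma$ containing $e$ such that the operator
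$$(Pf)(g) = \frac{1}{|S|} \sum_{s \in S} f(s^{-1} g s)$$
has norm $\rho < 1$ on $\ell^2(\Gamma_*)$.

Given a pmp action $\Gamma \actson (X,\mu)$, we let $\Gamma$ act on families $h = (h_g)_{g \in \Gamma_*}$ of measurable functions on $X$ by $(s \cdot h)_g = \si_s(h_{s^{-1} g s})$. Put $Qh = |S|^{-1} \sum_{s \in S} s \cdot h$ and $\cH = \ell^2(\Gamma_*,\rL^2(X))$. Taking norms coordinatewise, we see that $Q$ has norm at most $\rho$ on $\cH$. Therefore,
\begin{equation}\label{eq.gap}
(1-\rho) \, \|h\| \leq \max_{s \in S} \|h - s \cdot h\| \quad\text{for all}\;\; h \in \cH \; .
\end{equation}

\section{A vanishing criterion for $\ell^2$-Betti numbers}\label{sec.vanishing}

It is well known that $\ell^2$-Betti numbers vanish in the presence of an action on a contractible complex with $\ell^2$-acyclic stabilizers; see \cite{CG86} and \cite{BFS14}. We need a random and approximate version of this principle. We say that two subgroups \emph{commute} if they commute elementwise.

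\begin{prop}\label{prop.criterion}
Let $\Gamma$ be a countable group. Assume that for every finite set $F \subset \Gamma$ and every $\eps > 0$, there exist a pmp action $\Gamma \actson (\Omega,\nu)$ and a measurable map $H$, with finite range, from $\Omega$ to the set of infinite abelian subgroups of $\Gamma$, such that
$$\nu\bigl(\{ \om \mid H(\om) \;\text{commutes with}\; s H(s^{-1}\om) s^{-1} \}\bigr) \geq 1 - \eps \quad\text{for all}\;\; s \in F \; .$$
Then $\bet_n(\Gamma) = 0$ for all $n$.
\end{prop}

\begin{proof}
For a simplicial $\Gamma$-set $Y$ and a tracial von Neumann algebra $N \supset \rL\Gamma$, we write $C_k(Y;N) = N \ot_{\C\Gamma} \C[Y_k]$, with homology $H_k(Y;N)$. Let $\cE$ be the simplicial set with $\cE_k = \Gamma^{k+1}$, so that $H_n(\cE;N) = H_n(\Gamma;N)$. For a finite symmetric set $F \subset \Gamma$ containing $e$, let $\cE^F \subset \cE$ consist of the tuples $(g_0,\ldots,g_k)$ with $g_i^{-1} g_j \in F$ for all $i,j$. There are at most $|F|^k$ orbits in $\cE^F_k$.

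Fix $n$ and denote by $d(F)$ the $N$-dimension of the image of $H_n(\cE^F;N)$ in $H_n(\cE;N)$. By Section \ref{sec.betti}, $d(F)$ does not depend on $N$ and $\bet_n(\Gamma) = \sup_F d(F)$. So we fix $F$ and prove that $d(F) = 0$.

Choose $\eps > 0$. Take $\Omega$ and $H$ as in the hypothesis and put $N = \rL^\infty(\Omega) \rtimes \Gamma$. Let $\cK_k$ be the set of tuples $(H_0,\ldots,H_k)$ of pairwise commuting subgroups of $\Gamma$, each conjugate to a value of $H$. Then $\cK$ is a simplicial set on which $\Gamma$ acts by conjugation. The stabilizer of $(H_0,\ldots,H_k)$ contains $H_0$ as an infinite abelian normal subgroup, so that all its $\ell^2$-Betti numbers vanish.

By the Eilenberg-Zilber theorem, $H_*(\cE \times \cK;N)$ is the homology of the double complex $N \ot_{\C\Gamma} (\C[\cE_q] \ot \C[\cK_p])$. Its homology in the $q$-direction equals $\bigoplus_{y \in \Gamma \backslash \cK_p} H_q(\operatorname{Stab} y;N)$, which has dimension zero. We conclude that
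\begin{equation}\label{eq.zero}
\dim_N H_n(\cE \times \cK;N) = 0 \; .
\end{equation}

For $\om \in \Omega$, we give the vertex $g \in \Gamma$ the label $g H(g^{-1}\om) g^{-1}$. For $\alpha \in \cE^F_k$ and $y \in \cK_k$, let $p_{\alpha,y} \in \rL^\infty(\Omega)$ be the indicator function of the event that the tuple of labels of $\alpha$ equals $y$. For fixed $\alpha$, only finitely many $p_{\alpha,y}$ are nonzero. We put $p_\alpha = \sum_y p_{\alpha,y}$. Then
$$u_g \, p_{\alpha,y} \, u_g^* = p_{g\alpha,gy} \; , \qquad p_\alpha \, p_{\partial_i \alpha,y'} = \sum_{y \,:\, \partial_i y = y'} p_{\alpha,y} \; , \qquad \tau(1-p_\alpha) \leq (k+1)^2 \eps \; .$$
In particular, $p_\alpha \leq p_{\partial_i \alpha}$. So the elements $x p_\alpha \ot \alpha$ span a subcomplex $D_* \subset C_*(\cE^F;N)$, and
$$\dim_N \bigl( C_n(\cE^F;N) / D_n \bigr) \leq |F|^n (n+1)^2 \eps \; .$$
The first two identities show that
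$$x \ot \alpha \mapsto \sum_y x p_{\alpha,y} \ot (\alpha,y)$$
is a well defined $N$-linear map whose restriction to $D_*$ is a chain map $D_* \to C_*(\cE \times \cK;N)$. Composing it with the projection onto $C_*(\cE;N)$, we get the inclusion of $D_*$. By \eqref{eq.zero}, the cycles that belong to $D_n$ therefore have a zero-dimensional image in $H_n(\cE;N)$. It follows that $d(F) \leq |F|^n (n+1)^2 \eps$. Since $\eps$ was arbitrary, $d(F) = 0$.
\end{proof}

\section{Proof of Theorem \ref{thmA} and Corollary \ref{corB}}

Theorem \ref{thmA} will follow from the next result, for which we use the notation of Section \ref{sec.gap}. Its starting point is the classical principle that a function of finite energy converges along the paths of a transient random walk (see \cite{ALP99}).

\begin{theo}\label{thm.key}
Let $\Gamma$ be a countably infinite group that is not inner amenable and let $\Gamma \actson (X,\mu)$ be a free ergodic pmp action. Assume that $h = (h_g)_{g \in \Gamma_*}$ is a family of measurable functions on $X$ such that
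\begin{enumerate}
\item[(a)] $h - s \cdot h \in \cH$ for all $s \in \Gamma$;
\item[(b)] $\lim_{g \to \infty} \|h_g (\si_g(a) - a)\|_2 = 0$ for all $a$ in a $\|\cdot\|_2$-dense subset of $\rL^\infty(X)$;
\item[(c)] $h \notin \cH$.
\end{enumerate}
Then $\bet_n(\Gamma) = 0$ for all $n$.
\end{theo}

\begin{proof}
For $r > 0$, the family $h^r = \min(|h|,r)$ satisfies (b) and $\|h^r - s \cdot h^r\| \leq \|h - s \cdot h\|$. If all the $h^r$ belonged to $\cH$, they would be bounded in $\cH$ by \eqref{eq.gap}, contradicting (c). Replacing $h$ by a suitable $r^{-1} h^r$, we may thus assume that $0 \leq h_g \leq 1$ for all $g$. Then (b) holds for all $a \in \rL^\infty(X)$.

For $t \in \Gamma$ and $g \in \Gamma_*$, put
$$b(t,g) = \|\si_t(h_g) - h_{tgt^{-1}}\|_2 \qquad\text{and}\qquad \kappa(g) = \max_{s \in S} b(s,g) \; .$$
By (a), the functions $b(t,\cdot)$ and $\kappa$ belong to $\ell^2(\Gamma_*)$. Put $K = (1-\rho)^{-1} \|\kappa\|_2$. The triangle inequality gives
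\begin{equation}\label{eq.triangle}
b(tt',g) \leq b(t',g) + b(t,t' g t'^{-1}) \; .
\end{equation}

\medskip\noindent
{\bf Step 1. A mean on which $h$ does not vanish.}
We have $Q^n h = h - \sum_{k < n} Q^k(h - Qh)$, and the series $\sum_k Q^k(h - Qh)$ converges in $\cH$. By (c), the coordinatewise limit of $Q^n h$ is nonzero. So we can fix $g_0 \in \Gamma_*$ such that $\int (Q^n h)_{g_0} \, d\mu$ converges to a number $c > 0$.

Let $s_1,s_2,\ldots$ be independent and uniformly distributed on $S$. Put
$$w_n = s_n \cdots s_1 \qquad\text{and}\qquad \gamma_n = w_n g_0 w_n^{-1} \; .$$
Fix a free ultrafilter $\mathcal{F}$ on $\N$ and define the mean $\mean$ on $\Gamma_*$ by $\mean(f) = \lim_{n \to \mathcal{F}} \E f(\gamma_n)$. The law of $\gamma_n$ has $\ell^2$-norm at most $\rho^n$, so that $\mean$ vanishes on finite sets. Since $S$ is symmetric, $\E \int h_{\gamma_n} \, d\mu = \int (Q^n h)_{g_0} \, d\mu \to c$. Therefore, the set
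$$G = \Bigl\{ \gamma \in \Gamma_* \Bigm| \int h_\gamma \, d\mu \geq c/2 \Bigr\}$$
satisfies $\mean(G) \geq c/2$.

For $l,\gamma \in \Gamma_*$, define
$$\Delta(l,\gamma) = b(\gamma^{-1},l) + \| h_l \, (\si_l(h_\gamma) - h_\gamma) \|_2 \; \in [0,2] \; .$$

\medskip\noindent
{\bf Step 2. The function $l \mapsto \mean(\Delta(l,\cdot))$ belongs to $\ell^2(\Gamma_*)$.}
Let $p$ be a finitely supported probability measure on $\Gamma_*$. Let $l$ be a random element with law $p$, independent of the $s_j$. By duality, it suffices to prove that
\begin{equation}\label{eq.step2}
\limsup_n \E \, \Delta(l,\gamma_n) \leq 3 K \|p\|_2 \; .
\end{equation}

Fix $n$. Define $\lambda_n = l$ and $\lambda_{j-1} = s_j^{-1} \lambda_j s_j$ for $j = n,\ldots,1$. The law of $\lambda_j$ is $P^{n-j} p$, which has $\ell^2$-norm at most $\rho^{n-j} \|p\|_2$. The element $\lambda_j$ only depends on $l,s_{j+1},\ldots,s_n$, while $\gamma_j$ only depends on $s_1,\ldots,s_j$. So $\lambda_j$ and $\gamma_j$ are independent. Conditioning on $\gamma_j$ and using the Cauchy-Schwarz inequality, we get that
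\begin{equation}\label{eq.spread}
\E \, \kappa(\lambda_j) \leq \rho^{n-j} \|\kappa\|_2 \|p\|_2 \qquad\text{and}\qquad \E \, \kappa(\gamma_j^{-1} \lambda_j \gamma_j) \leq \rho^{n-j} \|\kappa\|_2 \|p\|_2 \; .
\end{equation}
Because $\gamma_j^{-1} = s_j \gamma_{j-1}^{-1} s_j^{-1}$, it follows from \eqref{eq.triangle} that
$$b(\gamma_j^{-1},\lambda_j) \leq \kappa(\lambda_j) + b(\gamma_{j-1}^{-1},\lambda_{j-1}) + \kappa(\gamma_{j-1}^{-1} \lambda_{j-1} \gamma_{j-1}) \; .$$
Summing over $j$ and using \eqref{eq.spread}, we find that
\begin{equation}\label{eq.first}
\E \, b(\gamma_n^{-1},l) \leq 2K \|p\|_2 + \rho^n \|b(g_0^{-1},\cdot)\|_2 \; .
\end{equation}

To estimate the second term of $\Delta$, put $f_j = \si_{w_j}^{-1}(h_{\gamma_j})$. Then $\|f_{j+1} - f_j\|_2 = b(s_{j+1},\gamma_j) \leq \kappa(\gamma_j)$. So, $\E \|f_n - f_m\|_2 \leq K \rho^m$ for all $m \leq n$. Since $\lambda_0 = w_n^{-1} l w_n$, we have
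\begin{align*}
\| h_l \, (\si_l(h_{\gamma_n}) - h_{\gamma_n}) \|_2 &= \| \si_{w_n}^{-1}(h_l) \, (\si_{\lambda_0}(f_n) - f_n) \|_2 \\
&\leq b(w_n^{-1},l) + 2 \|f_n - f_m\|_2 + \| h_{\lambda_0} \, (\si_{\lambda_0}(f_m) - f_m) \|_2 \; .
\end{align*}
By \eqref{eq.triangle}, the first term is at most $\sum_{j=1}^n \kappa(\lambda_j)$, whose expectation is at most $K \|p\|_2$. For fixed $m$, the random function $f_m$ takes finitely many values, and the law of $\lambda_0$ tends to zero in $\ell^2$ as $n \to \infty$. So by (b), the expectation of the last term tends to zero. Letting $n \to \infty$ and then $m \to \infty$, and adding \eqref{eq.first}, we obtain \eqref{eq.step2}.

\medskip\noindent
{\bf Step 3. Commutation.}
Fix $l \in \Gamma_*$ and $\eta > 0$. We claim that, with finitely many exceptions, every $\gamma \in \Gamma_*$ satisfying
\begin{equation}\label{eq.overlap}
\langle h_l,h_\gamma \rangle \geq \eta \qquad\text{and}\qquad \Delta(l,\gamma) \leq \eta^2/2
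\end{equation}
commutes with $l$.

Assume the contrary and let $\gamma$ run through a sequence of distinct elements that satisfy \eqref{eq.overlap} and for which $k = \gamma^{-1} l \gamma$ differs from $l$. Define
$$W = h_l \; h_\gamma \; \si_l(h_\gamma) \; \si_\gamma(h_k) \; .$$
Since $\|\si_\gamma(h_k) - h_l\|_2 = b(\gamma^{-1},l)$ and since all the factors take values in $[0,1]$,
$$\int W \, d\mu \geq \int h_l^2 h_\gamma^2 \, d\mu - \Delta(l,\gamma) \geq \eta^2/2 \; .$$
Write $x \approx y$ if $\|W(x-y)\|_2 \to 0$ along our sequence. Because $W \leq h_\gamma$ and $W \leq \si_l(h_\gamma)$, and because $l\gamma = \gamma k$, condition (b) implies that
\begin{equation}\label{eq.approx}
\si_\gamma(a) \approx a \qquad\text{and}\qquad \si_\gamma(\si_k(a)) \approx \si_l(a) \qquad\text{for all}\;\; a \in \rL^\infty(X) \; .
\end{equation}
Passing to a subsequence, either $k$ is constant or $k \to \infty$. In the first case, \eqref{eq.approx} gives $\si_l(a) \approx \si_k(a)$. In the second case, (b) and $W \leq \si_\gamma(h_k)$ give $\si_\gamma(\si_k(a)) \approx \si_\gamma(a)$, so that $\si_l(a) \approx a$.

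In both cases, we have found a fixed $k_0 \neq l$ such that $\si_l(a) \approx \si_{k_0}(a)$ for all $a$. A weak limit point $W_\infty$ of the functions $W$ is nonnegative and nonzero, and it satisfies $W_\infty (\si_l(a) - \si_{k_0}(a)) = 0$ for all $a \in \rL^\infty(X)$. This contradicts the freeness of the action and proves the claim.

\medskip\noindent
{\bf Step 4. A commuting sequence.}
We construct distinct elements $l_1,l_2,\ldots \in \Gamma$ and a non-negligible set $U \subset X$ with the following property.
\begin{itemize}
\item[$(*)$] For every $t \in \Gamma$ with $\mu(tU \cap U) > 0$, there is an integer $k(t)$ such that $t l_j t^{-1}$ commutes with $l_k$ for all distinct $j,k \geq k(t)$.
\end{itemize}
For $l \in \Gamma_*$ and $j \geq 1$, put
$$N(l,j) = \{ \gamma \in \Gamma_* \mid \langle h_l,h_\gamma \rangle \geq 1/j \;\;\text{and}\;\; \gamma l \neq l \gamma \} \; .$$
By Step 3 and Markov's inequality, $\mean(N(l,j)) \leq 2 j^2 \, \mean(\Delta(l,\cdot))$. For fixed $j$, this tends to zero as $l \to \infty$, by Step 2.

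Enumerate $\Gamma = \{t_1,t_2,\ldots\}$. We inductively choose distinct elements $l_k$ such that
$$l_k \in G \setminus \bigcup_{i \leq j < k} N(t_i l_j t_i^{-1},j) \qquad\text{and}\qquad \sum_{i \leq k} \mean\bigl(N(t_i l_k t_i^{-1},k)\bigr) \leq 2^{-k-2} c \; .$$
This is possible because the first condition defines a set of mean at least $c/4$, which is thus infinite, while the second condition only excludes finitely many elements. For all $i \leq j < k$, we then have that
\begin{equation}\label{eq.implication}
\langle h_{t_i l_j t_i^{-1}} , h_{l_k} \rangle \geq 1/j \quad\Longrightarrow\quad t_i l_j t_i^{-1} \;\text{commutes with}\; l_k \; .
\end{equation}

Property \eqref{eq.implication} is inherited by subsequences. So we may assume that $h_{l_k}$ converges weakly to a function $\varphi \geq 0$ and that
$$|\langle \si_{t_i}(h_{l_j}) , h_{l_k} - \varphi \rangle| \leq 1/j \quad\text{for all}\;\; i \leq j < k \; .$$
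Since $l_k \in G$, the set $U = \{\varphi > 0\}$ is non-negligible. For fixed $t \in \Gamma$, we have $b(t,l_j) \to 0$. Therefore $\langle h_{t l_j t^{-1}},h_{l_k} \rangle \to \langle \si_t(\varphi),\varphi \rangle$ as $j \to \infty$, uniformly in $k > j$. If $\mu(tU \cap U) > 0$, this limit is positive and \eqref{eq.implication} gives the commutation in $(*)$ for large $j < k$. Applying the same to $t^{-1}$, we get it for large $k < j$.

\medskip\noindent
{\bf Step 5. Conclusion.}
We verify the hypothesis of Proposition \ref{prop.criterion}. Let $F \subset \Gamma$ be finite and $\eps > 0$. By ergodicity, there is a measurable map $t : X \to \Gamma$ with finite range $T$ such that $X_0 = \{x \mid t(x)^{-1} x \in U\}$ has measure at least $1 - \eps$. Take $k_1$ larger than $k(r)$ for every $r \in \{e\} \cup T^{-1} F T$ with $\mu(rU \cap U) > 0$.

Take an integer $m \geq 1/\eps$. For $i \in \Z/m\Z$, let $L_i$ be the subgroup generated by the $l_k$ with $k \geq k_1$ and $k \equiv i \bmod m$. By $(*)$, each $L_i$ is infinite and abelian. Let $\Omega = X \times (\Z/m\Z)^\Gamma$ be the product of $X$ and the uniform Bernoulli action, and define
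$$H(x,y) = t(x) \, L_{y_e} \, t(x)^{-1} \; .$$

Fix $s \in F \setminus \{e\}$ and $\om = (x,y)$. Put $r = t(x)^{-1} s \, t(s^{-1}x)$. Then $H(\om)$ commutes with $s H(s^{-1}\om) s^{-1}$ if and only if $L_{y_e}$ commutes with $r L_{y_s} r^{-1}$. If $x \in X_0 \cap sX_0$, the point $t(x)^{-1} x$ belongs to $U \cap rU$. So for a.e.\ such $x$, we have $\mu(U \cap rU) > 0$. If moreover $y_e \neq y_s$, the required commutation follows from $(*)$. It therefore holds with probability at least $1 - 3\eps$. For $s = e$ there is nothing to prove. Proposition \ref{prop.criterion} now says that all $\ell^2$-Betti numbers of $\Gamma$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The group $\Gamma$ is infinite and, by \cite{TD26}, not inner amenable. For $a \in A_0$, write $\delta(a) = \sum_g \delta_g(a) u_g$. Comparing the Fourier coefficients of $\delta(aa')$ and $\delta(a'a)$, we get that
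$$\delta_g(a) \, (\si_g(a') - a') = \delta_g(a') \, (\si_g(a) - a) \quad\text{for all}\;\; a,a' \in A_0 \; .$$
Fix $g \neq e$. Since the action is free and $A_0$ is dense, countably many of the sets $\{\si_g(a) \neq a\}$, $a \in A_0$, cover $X$ up to measure zero. So there is a unique measurable function $h_g$ such that
\begin{equation}\label{eq.h}
\delta_g(a) = h_g \, (\si_g(a) - a) \quad\text{for all}\;\; a \in A_0 \; .
\end{equation}

Put $z_s = \delta(u_s) u_s^* \in \rL^2(M)$. By the Leibniz rule,
$$\delta(\si_s(a)) = u_s \delta(a) u_s^* + [z_s,\si_s(a)] \; .$$
Taking Fourier coefficients and using the uniqueness in \eqref{eq.h}, we find that
\begin{equation}\label{eq.cocycle}
h_g - \si_s(h_{s^{-1} g s}) = (z_s)_g \quad\text{for all}\;\; s \in \Gamma , \; g \neq e \; .
\end{equation}
So $(h_g)_{g \in \Gamma_*}$ satisfies condition (a) of Theorem \ref{thm.key}. It satisfies (b) by \eqref{eq.h}, because $\delta(a) \in \rL^2(M)$. Since $\bet_n(\Gamma) > 0$, condition (c) must fail. This means that $\sum_{g \in \Gamma_*} \|h_g\|_2^2 < \infty$.

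Since $Z = \Gamma \setminus \Gamma_*$ is finite, $\xi = \sum_{g \neq e} h_g u_g$ is a well defined operator affiliated with $M$. If $\Gamma$ is icc, then $Z = \{e\}$ and $\xi \in \rL^2(M)$. By \eqref{eq.h} and \eqref{eq.cocycle},
\begin{equation}\label{eq.rest}
\delta(a) - [\xi,a] = \delta_e(a) \qquad\text{and}\qquad \delta(u_s) - [\xi,u_s] = (z_s)_e \, u_s \; .
\end{equation}
The theorem now follows from the Leibniz rule.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
Let $A_0$ be the unital $*$-algebra generated by the $\Gamma$-translates of the given projections and define $M_0$ as in Theorem \ref{thmA}. A product of uniformly bounded, absolutely continuous paths in $(M,\|\cdot\|_2)$ is absolutely continuous and satisfies the Leibniz rule. Since $M_0$ has countable dimension, it follows that for a.e.\ $t$,
$$\delta_t : M_0 \to \rL^2(M) : \delta_t(x) = \theta_t^{-1}\Bigl( \frac{d}{dt} \theta_t(x) \Bigr)$$
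is a well defined $*$-preserving derivation.

Let $\xi_t \in \rL^2(M) \ominus \rL^2(A) = \cH$ be the vector constructed in the proof of Theorem \ref{thmA}. The map $\delta_e$ in \eqref{eq.rest} is a derivation from $A_0$ to $\rL^2(A)$. It vanishes on projections and hence on $A_0$. So $\delta_t(a) = [\xi_t,a]$ for all $a \in A_0$. This equality determines $\xi_t \in \cH$ uniquely, and it follows that $\xi_t^* = -\xi_t$. By \eqref{eq.cocycle},
$$\xi_t = (1-Q)^{-1} \, \frac{1}{|S|} \sum_{s \in S} (1 - E_A)\bigl(\delta_t(u_s) u_s^*\bigr) \; .$$
Therefore $\eta_t = \theta_t(\xi_t)$ is an integrable function from $[0,1]$ to the skew-adjoint part of $\rL^2(M)$, and $\frac{d}{dt} \theta_t(a) = [\eta_t,\theta_t(a)]$ for all $a \in A_0$.

Approximate $\eta$ in $\rL^1([0,1],\rL^2(M))$ by step functions $\eta^{j}$ with skew-adjoint values in $M$. Let $w^{j}_t \in \cU(M)$ solve $\frac{d}{dt} w^j_t = \eta^j_t w^j_t$ with $w^j_0 = 1$. Differentiating $(w^j_t)^* w^k_t$, we see that
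$$\|w^j_t - w^k_t\|_2 \leq \int_0^1 \|\eta^j_r - \eta^k_r\|_2 \, dr \; .$$
So $w^j$ converges uniformly to a path of unitaries satisfying $w_t = 1 + \int_0^t \eta_r w_r \, dr$. For $a \in A_0$, the absolutely continuous path $w_t^* \theta_t(a) w_t$ has derivative zero a.e. Hence $\theta_t(a) = w_t a w_t^*$ for all $a \in A_0$, and thus for all $a \in A$.
\end{proof}

\section{Proof of Theorem \ref{thmC}}

The following lemma is the crossed product version of the main result of \cite{AHO25}, and we use their argument.

\begin{lem}\label{lem.invariant}
Let $\Gamma \actson (X,\mu)$ be a pmp action, $A = \rL^\infty(X)$ and $M = A \rtimes \Gamma$. If $B \subset M$ is an abelian von Neumann subalgebra normalized by all the $u_g$, then $B \subset A \rtimes \Rad(\Gamma)$.
\end{lem}

\begin{proof}
Let $Y$ be the Furstenberg boundary of $\Gamma$. The action $\Gamma \actson Y$ is minimal and strongly proximal, and its kernel is $\Rad(\Gamma)$ by \cite{Fu03}. Fix $y_0 \in Y$ and let $f \in C(Y)$ act on $\rL^2(M)$ by multiplying $\rL^2(A) u_g$ with $f(g y_0)$. Then $f$ commutes with $A$ and $u_s f u_s^* = s \cdot f$.

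Consider the states on $\mathrm{B}(\rL^2(M))$ that restrict to $\tau$ on $M$ and that are $B$-central. By the Markov-Kakutani theorem, they form a nonempty weak$^*$ compact set. This set is invariant under all $\Ad u_g$. Its restriction to $C(Y)$ is thus a nonempty closed invariant set of probability measures on $Y$, and so contains all Dirac measures.

Let $s \notin \Rad(\Gamma)$. Take $y \in Y$ with $s^{-1} y \neq y$ and $f \in C(Y)$ with $f(y) = 1$ and $f(s^{-1}y) = 0$. Take a state $\psi$ as above whose restriction to $C(Y)$ is the evaluation at $y$. Then $C(Y)$ lies in the multiplicative domain of $\psi$. For all $a \in A$ and $b \in B$, we get that
$$\tau(b a u_s) = \psi(b a u_s f) = \psi(b \, (s \cdot f) \, a u_s) = \psi((s \cdot f) \, a u_s b) = f(s^{-1}y) \, \tau(a u_s b) = 0 \; .$$
So the Fourier coefficients of $b$ vanish outside $\Rad(\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
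Let $M = A_i \rtimes \Gamma_i$, $i \in I$, be an uncountable family of group measure space decompositions with $\Gamma_i \in \cT$. By \cite[Theorem 6.7]{Sh00}, every $\Gamma_i$ is a quotient of a finitely presented property (T) group. Shrinking $I$ to an uncountable subset, we may assume that this is the same group $\Lambda$ for all $i$. Denote by $\pi_i : \Lambda \to \cU(M)$ the resulting homomorphisms.

The algebra $\pi_i(\Lambda)' \cap M$ is finite dimensional. Indeed, the Fourier coefficients of its elements are supported on the union of the finite conjugacy classes of $\Gamma_i$. This union is an amenable normal subgroup and hence is finite. Each coefficient is invariant under its centralizer, which has finite index in $\Gamma_i$ and so has finitely many ergodic components. Shrinking $I$ again, we find $\eps > 0$ such that for all $i$, every nonzero projection in $\pi_i(\Lambda)' \cap M$ has trace at least $\eps^2$.

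Since $M$ is separable, we can find $i \neq j$ such that $\pi_i$ and $\pi_j$ are arbitrarily close in $\|\cdot\|_2$ on a finite generating set of $\Lambda$. By property (T), we may thus choose $i \neq j$ and $\zeta \in \rL^2(M)$ with $\|\zeta - 1\|_2 < \eps$ and $\pi_i(g) \zeta = \zeta \pi_j(g)$ for all $g \in \Lambda$. Let $w$ be the polar part of $\zeta$. The projection $1 - w^* w$ commutes with $\pi_j(\Lambda)$ and has trace less than $\eps^2$. So $w$ is a unitary and $\pi_i = \Ad w \circ \pi_j$.

It follows that $w A_j w^*$ is normalized by $\pi_i(\Lambda)$. By Lemma \ref{lem.invariant}, $w A_j w^* \subset A_i \rtimes \Rad(\Gamma_i)$. Since $\Rad(\Gamma_i)$ is finite, Popa's criterion says that $A_i$ and $A_j$ are unitarily conjugate. This proves the first statement. If $\Rad(\Gamma_i)$ is trivial, we get that $w A_j w^* = A_i$. Then $\Ad w$ is a conjugacy between the two actions, proving the second statement.
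\end{proof}

\section{Proof of Theorem \ref{thmD}}

We obtain the flow by exponentiating a polynomial derivation. For free semicircular systems this goes back to Voiculescu \cite{Vo02}, and trace preserving flows are also the main tool in \cite{OA26}.

\begin{lem}\label{lem.flow}
Let $(M,\tau)$ be a tracial von Neumann algebra and $M_0 \subset M$ a weakly dense $*$-subalgebra generated by finitely many unitaries. Let $\delta : M_0 \to M_0$ be a $*$-preserving derivation with $\tau \circ \delta = 0$. There exist $r > 0$ and a one-parameter group of trace preserving automorphisms $(\theta_t)$ of $M$ such that
$$\theta_t(y) = \sum_{n \geq 0} \frac{t^n}{n!} \, \delta^n(y) \quad\text{for all}\;\; y \in M_0 , \; |t| < r \; ,$$
with convergence in norm.
\end{lem}

\begin{proof}
Fix a finite generating set of unitaries that is closed under taking adjoints. Take $C,D \geq 1$ such that $\delta$ maps each generator to a linear combination of words of length at most $D+1$, with the absolute values of the coefficients summing to at most $C$. For a word $y$ of length $L$, we get that
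$$\|\delta^n(y)\| \leq C^n L (L+D) \cdots (L + (n-1)D) \; .$$
So with $r = (CD)^{-1}$, the series converges absolutely for all $y \in M_0$ and $|t| < r$. By the Leibniz rule, it defines a $*$-homomorphism $\theta_t : M_0 \to M$.

As an operator on $\rL^2(M)$, $\delta$ is skew-symmetric and has a dense set of analytic vectors. By Nelson's theorem \cite{Ne59}, its closure generates a unitary group $(U_t)$, and $U_t y = \theta_t(y)$ for $y \in M_0$ and $|t| < r$. For these $y$ and $t$, we then have $U_t y U_t^* = \theta_t(y)$ as operators on $\rL^2(M)$. So $U_t M U_t^* \subset M$ for $|t| < r$, and thus $U_t M U_t^* = M$ for all $t$. We put $\theta_t = \Ad U_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
For a finite binary word $w$, denote by $[w] \subset \{0,1\}^\N$ the set of sequences that begin with $w$. Recall that $V$ is the group of homeomorphisms $g$ of $\{0,1\}^\N$ such that for every long enough word $w$, there is a word $g(w)$ with $g(wz) = g(w)z$ for all $z$.

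The set $I$ of eventually zero sequences is a dense orbit of $V$. Let $X = \{\pm 1\}^I$ with the uniform product measure, $A = \rL^\infty(X)$ and $M = A \rtimes V$. Since $I$ is an infinite orbit and every $g \neq e$ moves infinitely many points of $I$, the action $V \actson X$ is free and ergodic. There is no $V$-invariant probability measure on $\{0,1\}^\N$, and hence no $V$-invariant mean on $I$. So the action is strongly ergodic by \cite{KT08}. Since $V$ is not inner amenable, $M$ is full by \cite{Ch82}.

Denote by $a_i \in A$, $i \in I$, the coordinate functions. Let $A_0$ be the $*$-algebra that they generate and put $M_0 = \lspan\{a u_g \mid a \in A_0, g \in V\}$. Then $M_0$ is generated by finitely many unitaries.

\medskip\noindent
{\bf Construction of the flow.}
For every finite word $w$, let $x_w \in V$ be the involution that exchanges $w110z$ and $w111z$, and that is the identity outside $[w11]$. Consider the formal series $h = \sum_w u_{x_w}$ as an element of the $M_0$-bimodule $\prod_{g \in V} A_0 u_g$.

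A point $i \in I$ is moved by only finitely many $x_w$. So
$$[h,a_i] = \sum_w (a_{x_w i} - a_i) u_{x_w}$$
belongs to $M_0$. For $g \in V$, we have $g x_w g^{-1} = x_{g(w)}$ for all but finitely many $w$, and similarly for $g^{-1}$. So also $[h,u_g] \in M_0$. Therefore $\delta = \sqrt{-1} \, [h,\cdot\,]$ is a $*$-preserving derivation of $M_0$. The coefficients of $h \, a u_g$ and $a u_g \, h$ at $e$ have the same integral, so that $\tau \circ \delta = 0$. Let $(\theta_t)$ be given by Lemma \ref{lem.flow}. For $y \in M_0$, the map $t \mapsto \theta_t(y)$ is Lipschitz. This proves the first property.

\medskip\noindent
{\bf The flow deforms $A$.}
For $k \geq 1$, put $v_k = 0^k 10$. The cylinders $[v_k]$ are disjoint. For $g \in V$, let $\iota_k(g) \in V$ act as $v_k z \mapsto v_k g(z)$ on $[v_k]$ and as the identity elsewhere. Together with $\iota_k(a_i) = a_{v_k i}$, this defines trace preserving embeddings $\iota_k : M \to M$ with commuting ranges.

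We have $\iota_k(x_w) = x_{v_k w}$. If $w$ does not begin with $v_k$, then $[w11]$ is disjoint from $[v_k]$, because $v_k$ ends in $0$ and does not contain $11$. In that case, $u_{x_w}$ commutes with $\iota_k(M)$. It follows that $\delta \circ \iota_k = \iota_k \circ \delta$ on $M_0$, and hence that $\theta_t \circ \iota_k = \iota_k \circ \theta_t$ for all $t$.

Assume that $\theta_t(A) \neq A$. Since both algebras are maximal abelian, there is a unitary $a \in A$ with $q = \|E_A(\theta_t(a))\|_2 < 1$. Consider the unitaries
$$b_n = \iota_1(\theta_t(a)) \cdots \iota_n(\theta_t(a)) = \theta_t\bigl(\iota_1(a) \cdots \iota_n(a)\bigr) \in \theta_t(A) \; .$$
The coefficient $(b_n)_g$ is zero unless $g = \iota_1(g_1) \cdots \iota_n(g_n)$, in which case its $2$-norm equals $\prod_k \|(\theta_t(a))_{g_k}\|_2$. For a fixed $g \in V$, only finitely many of the $g_k$ can be nontrivial, say $m$ of them, and then $\|(b_n)_g\|_2 \leq q^{n-m}$. So all Fourier coefficients of $b_n$ tend to zero. By Popa's criterion, $\theta_t(A)$ is not unitarily conjugate to $A$.

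Finally, $\{t \in \R \mid \theta_t(A) = A\}$ is a closed subgroup of $\R$. It is proper, because $\delta(a_i) \notin A$ for $i = 11000\cdots$. So it does not meet some interval $(0,t_0)$. The Cartan subalgebras $\theta_t(A)$, $0 \leq t < t_0$, are then pairwise not unitarily conjugate.
\end{proof}

\end{document}
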